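\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\title[Conjugacy in Finitely Presented Rearrangement Groups]{Conjugacy in Finitely Presented Rearrangement Groups of Connected Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely presented rearrangement group of a connected replacement system with finite branching has solvable conjugacy problem. Type $FP_2$ suffices, and no confluence assumption is made. Some hypothesis on the group is necessary, by an example of Golan and Sapir. The proof shows that finite presentability forces the periodic parts of all the elements of the group to be assembled from one finite list of pieces.
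\end{abstract}

\maketitle

\section*{Introduction}

An element of one of the Thompson groups $F$, $T$ and $V$ cuts a space into self-similar pieces and puts them back together in a new way. Belk and Forrest \cite{BF} extended this idea to limits of graphs built by edge replacement. The resulting \textbf{rearrangement groups} act on fractals such as the Basilica and Airplane Julia sets, the Vicsek fractal and the Wa\.zewski dendrites (see \cite{Thesis}).

The \textbf{conjugacy problem} asks for an algorithm that recognizes conjugate pairs of elements, and the \textbf{conjugacy search problem} asks for a conjugator. Belk and Matucci \cite{BM} solved both in $F$, $T$ and $V$ with closed strand diagrams. Tarocchi \cite{Tar} extended their method to the rearrangement groups whose replacement rules are \emph{reduction-confluent}, and treated the Airplane group by adding a rewriting rule. Confluence serves to compare looping strands, which record the part of the fractal where an element is periodic.

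For topological full groups of edge shifts and for symmetric diagram groups, this comparison takes place in a commutative semigroup and is always possible \cite{TarShift,TarSym}. On a connected fractal the pieces cannot be reordered, and the difficulty is real. Following an idea of Guba and Sapir \cite{GubaSapir}, Golan and Sapir \cite{GolanSapir} built a subgroup of $F$ with unsolvable conjugacy problem. It is a diagram group in which each letter is rewritten by exactly one rule, so it is a rearrangement group of the interval.

We show that finite presentability removes the difficulty, whatever the rewriting properties of the rules.

\medskip\noindent
\textbf{Main Theorem.}
\emph{Let $G$ be the rearrangement group of an expanding replacement system that is connected and has finite branching. The conjugacy problem and the conjugacy search problem are solvable in $G$ in each of the following cases:
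\begin{itemize}
\item $G$ is finitely presented or, more generally, of type $FP_2$;
\item $G$ and the stabilizers in $G$ of all vertices are finitely generated.
\end{itemize}}
\medskip

Here \emph{connected} means that the base graph and the replacement graphs are connected, and \emph{finite branching} means that vertex degrees stay bounded under expansion. These are the assumptions under which finiteness properties are studied in \cite{BF}. They hold for $F$ and $T$, for the Basilica, Rabbit, Airplane, Vicsek, Bubble Bath and dendrite systems, and for the example of Golan and Sapir. The theorem has no analogue for Thompson-like groups at large, since the conjugacy problem is unsolvable in a finitely presented simple group of Scott \cite{Scott} and in the Brin--Thompson group $2V$ \cite{Salo}.

We do not complete the rewriting system, as proposed in \cite{Tar}. Instead, we cut the periodic part of each element into pieces that have at most two ends, and we prove that only finitely many pieces occur in the whole group. Since isomorphism of pieces is recursively enumerable, it becomes decidable on the pieces that occur.

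The link with finite presentability is inspired by the criterion of Baumslag and Cornulier for wreath products \cite{Baumslag,Cornulier}, and it uses a splitting argument in the manner of Bieri and Strebel \cite{BS}. The closest result that we know of is due to Golan \cite{Golan}, who characterizes type $FP_2$ dynamically for finitely generated closed subgroups of $F$ with finitely many dyadic orbits. Our treatment of the non-periodic part of an element follows \cite{BM,Centralizers,Tar}.

\subsection*{Organization of the paper}

Section \ref{SEC background} fixes the terminology; Section \ref{SEC finiteness} extracts what we need from the finiteness hypotheses; Section \ref{SEC fixed} studies pieces that are fixed by a rearrangement; Section \ref{SEC periodic} shows that periodic parts are built from finitely many pieces; Section \ref{SEC algorithm} gives the algorithm.

\section{Rearrangement Groups}\label{SEC background}

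This Section recalls the definitions from \cite{BF} in combinatorial form, and collects some facts on connectivity and dynamics.

\subsection{Replacement Systems and Rearrangements}

A \textbf{replacement system} consists of a base graph $X_0$ and, for each color $c$ in a finite set, a replacement graph $X_c$ with two distinguished vertices $\iota$ and $\tau$. These graphs are finite, directed and edge-colored. An \textbf{expansion} is obtained from $X_0$ by finitely many steps, each of which substitutes a copy of $X_c$ for an edge of color $c$. Throughout the paper, the system is assumed to be:
\begin{itemize}
\item \textbf{expanding}: no vertex is isolated, and each $X_c$ has at least three vertices, at least two edges and no edge between $\iota$ and $\tau$;
\item \textbf{connected}: $X_0$ and all the $X_c$ are connected;
\item of \textbf{finite branching}: the degrees of the vertices of expansions are bounded.
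\end{itemize}
Paths and cycles are simple, ignore directions and may be taken in any expansion. By connectedness, they persist in further expansions.

A \textbf{cell} is an edge of some expansion. It is described by a finite word, which lists the edges that it descends from. The infinite words of this kind are the \textbf{addresses}. They form a Cantor space $\Omega$, and we identify each cell with the set of addresses that extend it.

A \textbf{vertex} is a vertex of some expansion. If it is not in $X_0$, it is created by expanding a unique cell, its \textbf{birth cell}. The vertices born in $e$ or in a subcell of $e$ are \textbf{inner} to $e$. An address \emph{of $v$} is one whose long enough prefixes are all incident on $v$. Each vertex has finitely many addresses.

A \textbf{rearrangement} is an isomorphism between two expansions, up to simultaneous expansion. Rearrangements form a group $G$, which acts on the vertices and on $\Omega$. We say that $g$ is \textbf{canonical} on a cell $e$ if it acts on $e$ by $e\omega\mapsto e'\omega$ for some cell $e'$. This holds for all but finitely many cells. In this case $g$ maps the birth cells of the inner vertices of $e$ to those of their images. In particular:
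\begin{equation}\label{EQ inner}
\text{if $g$ is canonical on $e$ and fixes an inner vertex, it is trivial on $e$.}
\end{equation}
For $\xi\in e$ we put $\lambda_g(\xi)=|e'|-|e|$. On the stabilizer of $\xi$ this is a homomorphism to $\mathbb Z$, whose kernel consists of the elements that are trivial near $\xi$. It vanishes if $\xi$ is not eventually periodic.

\subsection{Regions, Bridges and Lines}\label{SUB lines}

A \textbf{region} is a clopen subset of $\Omega$, so it is a subgraph of every fine enough expansion. Its \textbf{boundary} consists of the vertices that it shares with its complement. An isomorphism of regions is an isomorphism between such subgraphs. If $g$ preserves a region $R$ and fixes its boundary vertices, then the map $g|_R$ that equals $g$ on $R$ and is trivial elsewhere belongs to $G$. We write $\Fix(g)$ for the largest region on which $g$ is trivial, and $\supp(g)$ for its complement.

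Let $S$ be a finite set of vertices. An expansion is \textbf{$S$-fine} if it contains $S$, each vertex of $S$ has reached its maximal degree, and no edge has both endpoints in $S$. Such an expansion can be computed. Group its edges by joining those that share a vertex outside $S$. The resulting regions do not change under further expansion, and they are the \textbf{$S$-bridges}. The vertices of a bridge that lie in $S$ are its \textbf{ends}, and the others are \textbf{interior}. A \textbf{piece} is a bridge with exactly two ends.

Two vertices form a \textbf{tight pair} if they are joined by three internally disjoint paths. An inner vertex of a cell $e$ can only form tight pairs with vertices of $e$.

\begin{lemma}\label{LEM three paths}
Given a finite set $F$ of vertices, only finitely many vertices $u$ are joined to $F$ by three distinct paths that are disjoint outside $F\cup\{u\}$. In particular, each vertex lies in finitely many tight pairs.
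\end{lemma}

\begin{proof}
If $u$ is inner to an edge of an $F$-fine expansion, then each path contains an endpoint of this edge, and no two paths contain the same one.
\end{proof}

In a connected region $R$, the \textbf{line} from $x$ to $y$ consists of $x$, $y$ and the vertices that separate them in $R$. It is linearly ordered. The line of a piece runs between its ends. When no region is specified, $R=\Omega$. For $u<v$ on a line, the \textbf{segment} $[u,v]$ is the union of the pieces in $R$ with ends $u$ and $v$. If $u$ and $v$ are consecutive, then $[u,v]$ contains two internally disjoint paths between them, by Menger's theorem.

Take an expansion that contains $x$ and $y$ and has $R$ as a subgraph. If a vertex of the line is inner to an edge $e$, then the endpoints of $e$ are on the line and the segment between them lies in $e$. Hence a strictly monotone sequence on the line is eventually inner to a single edge of each expansion. These edges determine its \textbf{limit address}.

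\begin{lemma}\label{LEM bump}
Suppose that $g$ preserves $R$, fixes $x$ and $y$, and moves a vertex $z$ of the line from $x$ to $y$. Then there are fixed vertices $u<z<v$ on the line with no fixed vertex of the line between them. For all $n\neq0$, both $u$ and $v$ are vertices of $\supp(g^n|_{[u,v]})$.
\end{lemma}

\begin{proof}
Refine the expansion so that it contains $z$ and $g$ is canonical on its edges. By \eqref{EQ inner}, a fixed vertex of the line that is not in this expansion lies between the fixed endpoints of an edge. So $u$ and $v$ exist. As $g$ preserves the order, $u$ has no successor and $v$ has no predecessor, and $g^n$ moves every vertex of the line between them.
\end{proof}

\subsection{Periodic and Active Parts}

We use the following consequence of the theory of revealing pairs \cite{Brin,Centralizers}. It applies to $G$ because a binary encoding of $\Omega$ conjugates $G$ into $V$ \cite{Tar}.

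\begin{proposition}\label{PROP dynamics}
For each $g\in G$ there are a partition of $\Omega$ into $g$-invariant regions $P$ and $A$ and a power $f=g^N$, with $N\geq1$, such that:
\begin{itemize}
\item $f$ is trivial on $P$;
\item $f$ fixes finitely many addresses in $A$, each of which is attracting ($\lambda_f>0$) or repelling ($\lambda_f<0$);
\item every other $f$-orbit in $A$ goes from a repelling address to an attracting one.
\end{itemize}
\end{proposition}

We call $P$ the \textbf{periodic part} and $A$ the \textbf{active part} of $g$. Note that $\supp(f^n)=A$ for all $n\neq0$. All these data can be found by exhaustive search, because finitely many cells and iterates of $f$ certify them.

\section{Consequences of the Finiteness Hypotheses}\label{SEC finiteness}

From now on, $G$ satisfies one of the two hypotheses of the Main Theorem. Apart from finite generation, they are only used in Proposition \ref{PROP splitting}.

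\subsection{Essential Vertices}

Let $H\leq G$. A cell is \textbf{$H$-essential} if some element of $H$ is not canonical on it. A vertex is $H$-essential if it lies in $X_0$ or its birth cell is $H$-essential. We omit $H$ when $H=G$. The next Lemma is the analogue of the finiteness of the core in \cite{GolanSapir}.

\begin{lemma}\label{LEM essential}
If $H$ is finitely generated, then each $H$-essential cell is mapped canonically onto one of finitely many cells by an element of $H$. Thus the $H$-essential vertices lie in finitely many $H$-orbits.
\end{lemma}

\begin{proof}
Suppose that a product $s_k\cdots s_1$ of generators is not canonical on $e$. Take the least $i$ such that $s_i\cdots s_1$ is not canonical on $e$. Then $s_{i-1}\cdots s_1$ maps $e$ canonically onto one of the finitely many cells on which $s_i$ is not canonical.
\end{proof}

\subsection{Sharp Elements}

\begin{definition}
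An element $a$ is \textbf{sharp} at a vertex $\varphi$ if it fixes $\varphi$ and either $a$ has finite order and $\varphi$ is a vertex of $\supp(a)$, or $\varphi$ is a vertex of $\supp(a^n)$ for all $n\neq0$. It is sharp at a tight pair if it has finite order and swaps the two vertices.
\end{definition}

A vertex at which some element is sharp is essential, by \eqref{EQ inner}. If $a\neq1$ and $\supp(a)\neq\Omega$, then some power of $a$ is sharp at a boundary vertex of its support, by Proposition \ref{PROP dynamics}.

\begin{proposition}\label{PROP splitting}
Let $o$ be a vertex or an unordered tight pair. Its stabilizer $G_o$ has a finitely generated subgroup $H_o$ such that, for every $a$ that is sharp at $o$:
\begin{enumerate}
\item the group of all elements that are trivial on $\supp(a)$ is conjugate in $G_o$ to a subgroup of $H_o$;
\item if $a$ has finite order, then it is conjugate in $G_o$ to an element of $H_o$.
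\end{enumerate}
\end{proposition}

\begin{proof}
Note that the group in (1) fixes $o$. If vertex stabilizers are finitely generated, then so is $G_o$, by Lemma \ref{LEM three paths}, and we take $H_o=G_o$.

Suppose that $G$ has type $FP_2$. Attach finitely many orbits of $2$-cells to a Cayley graph of $G$ to obtain a complex $Y$ with $H_1(Y)=0$. The birth cell of a tight pair is defined as the longer of the birth cells of its vertices. For $g\in G$, let $d(g)$ be the length of the birth cell of $g^{-1}o$, or $0$ if there is none. Choose $\ell>d(1)$ such that the generators and their inverses are canonical on all cells of length at least $\ell$.

Let $Y_0$ be the union of the closed cells of $Y$ that have a vertex with $d<\ell$, and let $Y_1$ be the union of the other closed cells. Consider the bipartite graph $\mathcal T$ whose vertices are the components of $Y_0$ and of $Y_1$, and whose edges are the components of $Y_0\cap Y_1$. By the Mayer--Vietoris sequence, $\mathcal T$ is a tree. The group $G_o$ acts on it.

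Only finitely many translates of $o$ have birth cells shorter than $\ell$, so $G_o$ acts cocompactly on $Y_0$. Hence the components of $Y_0$ lie in finitely many orbits and have finitely generated stabilizers. Let $H_o$ be generated by one stabilizer from each orbit.

Suppose that $h\in G_o$ preserves a component of $Y_1$, and let $g$ be a vertex of this component. Along a path from $g$ to $hg$ in $Y_1$, each generator carries the birth cell of one translate of $o$ canonically onto that of the next. So $g^{-1}hg$ is trivial on the birth cell of $g^{-1}o$. Therefore $h$ is trivial near $o$ if $o$ is a vertex, and it fixes both vertices if $o$ is a pair.

It follows that a sharp element $a$ fixes no component of $Y_1$ and no edge of $\mathcal T$. Suppose that it fixes a vertex of $\mathcal T$, as it does if it has finite order. This vertex is then unique and is a component of $Y_0$. The whole centralizer of $a$ in $G_o$ fixes it, which gives (1) and (2).

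Otherwise $a$ has an axis, and $o$ is a vertex. An element $b$ that is trivial on $\supp(a)$ commutes with $a$, so it translates the axis. Thus $b^ma^{-n}$ fixes the axis pointwise for some $m>0$ and some $n$, and so it is trivial near $o$. Since $a$ and $b$ have disjoint supports, $a^n$ is trivial near $o$, whence $n=0$. So all such $b$ fix the axis pointwise, which gives (1).
\end{proof}

\begin{definition}
Let $b\in G$ and let $F$ be a finite set of vertices. A vertex $y$ of $\Fix(b)$ is \textbf{pinned} by $b$ and $F$ if, for every set $T\not\ni y$ of at most two vertices, the $T$-bridge containing $y$ meets $\supp(b)$ or has an interior vertex in $F$.
\end{definition}

For example, the boundary vertices of $\supp(b)$ are pinned.

\begin{remark}\label{RMK pinned}
Fix an expansion that contains $F$. If $y$ is pinned by $b$ and $F$ and is not in this expansion, then $b$ is not canonical on the birth cell $e$ of $y$. Indeed, taking for $T$ the endpoints of $e$ shows that $e$ meets $\supp(b)$, and \eqref{EQ inner} applies.
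\end{remark}

\begin{corollary}\label{COR pairs}
There are finitely many $G$-orbits of pairs of vertices $(\varphi,y)$ for which there exist $a,b\in G$ with disjoint supports such that $a$ is sharp at $\varphi$ and $y$ is pinned by $b$ and $\{\varphi\}$.
\end{corollary}

\begin{proof}
As $\varphi$ is essential, we may fix it. Conjugating in $G_\varphi$, we may assume that $b\in H_\varphi$. Then $y$ is $H_\varphi$-essential or lies in a fixed finite set, and Lemma \ref{LEM essential} applies.
\end{proof}

\section{Pieces Fixed by a Rearrangement}\label{SEC fixed}

In this Section we prove that pieces that are fixed by an element, and cannot be prolonged inside its fixed region, lie in finitely many orbits (Proposition \ref{PROP loaded}). Corollary \ref{COR pairs} is not enough for this, because there may be no sharp element at either end. For instance, an end may be a point where the paths to two parts of the support diverge.

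\subsection{Anchors}

A \textbf{branch} is a pair $(v,D)$, where $D$ is a $\{v\}$-bridge. The region $\Omega\setminus D$ and its vertices are said to be \textbf{behind} the branch. For a vertex $z$ behind it, $D_z$ denotes the $\{z\}$-bridge that contains $D$.

\begin{definition}
An element $b\neq1$ \textbf{exposes} $(v,D)$ if it is trivial on $D$, but not on $D_z$ for any $z\neq v$ behind the branch. The branch is an \textbf{anchor} if some element that is trivial on $D$ is sharp at a vertex $\varphi$ which equals $v$ or lies on a cycle through $v$ behind the branch.
\end{definition}

If $b$ exposes $(v,D)$ and $u$ is interior to $D$, then $v$ is pinned by $b$ and $\{u\}$. Indeed, a set $T$ that cuts $v$ off from $u$ has a vertex in $D$, so it has at most one vertex behind the branch.

If $(v,D)$ is an anchor and $u$ is interior to $D$, then $v$ is either $\varphi$ or the successor of $\varphi$ on the line from $\varphi$ to $u$. Together with Corollary \ref{COR pairs}, these two observations give the following.

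\begin{lemma}\label{LEM anchor pairs}
There are finitely many $G$-orbits of pairs $(w,y)$ such that some $(w,D)$ is an anchor, some $(y,D')$ is exposed, $y$ is interior to $D$ and $w$ is interior to $D'$.
\end{lemma}

\begin{lemma}\label{LEM anchors}
Let $(v,D)$ be a branch and let $h$ be trivial on $D$. Then $\supp(h)$ is covered by the regions behind finitely many anchors $(w,D_w)$, where each $w$ is behind $(v,D)$ and is fixed by $h$.
\end{lemma}

\begin{proof}
Take a $\{v\}$-fine expansion on whose edges $h$ is canonical, and follow a path from $v$ through a given edge of $\supp(h)$. Let $B$ be the first block of the expansion along this path that meets $\supp(h)$, and let $w$ be the vertex where the path enters $B$. Then $h$ fixes $w$ and the given edge is behind $(w,D_w)$. We show that this branch is an anchor.

By restricting $h$, we may assume that it is trivial on $D_w$. If $B$ is a cut edge, then $w$ is a vertex of $\supp(h)$. Otherwise, $h$ moves a vertex on a cycle through $w$, by \eqref{EQ inner}.

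If $hE\neq E$ for some $\{w\}$-bridge $E$, then the involution given by $h$ on $E$ and by $h^{-1}$ on $hE$ is sharp at $w$. So we may assume that $h$ is supported in a single bridge $E$, still with one of the two properties above. If $E$ contains only one address $\xi$ of $w$, then it has no cycle through $w$. So $\lambda_h(\xi)\neq0$ and $h$ is sharp at $w$.

Otherwise, all small cells of $E$ at $w$ lie on cycles through $w$. Hence $h$ acts nontrivially on the set $\mathcal B$ of vertices of such cycles in $E$. If this action has infinite order, let $a$ be the power of $h$ given by Proposition \ref{PROP dynamics}.

Suppose that it has finite order $m$. For $u\in\mathcal B\setminus\{w\}$, let $N_u$ be the union of the $\{u\}$-bridges that avoid $w$. By \eqref{EQ inner}, $h^m$ is supported in finitely many $N_u$. For each $h$-orbit $u,hu,\dots,h^{k-1}u$ of the vertices that occur, redefine $h$ on $N_{h^{k-1}u}$ to be $h^{1-k}$. This gives an element $a$ of finite order that agrees with $h$ on $\mathcal B$.

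In both cases, walk from $w$ along a cycle towards a vertex moved by $a$. The element $a$ is sharp at the first vertex of $\supp(a)$ that we meet.
\end{proof}

\subsection{Guards}

\begin{definition}
A \textbf{guard} at a vertex $x$ is a region $W$ that supports a nontrivial element and is of one of the following types. Each type comes with a set of \textbf{targets}.
\begin{itemize}
\item \textbf{Type 0}: $W$ supports an element that is sharp at $x$. All vertices are targets.
\item \textbf{Type 1}: $W$ is a union of $\{x\}$-bridges. The targets are the vertices $y\neq x$ on cycles through $x$ outside $W$.
\item \textbf{Type 2}: $W$ is a union of pieces with ends $x$ and $z$, and contains two internally disjoint paths between them. The targets are the vertices $y\neq x,z$ on paths from $x$ to $z$ outside $W$.
\item \textbf{Type 3}: $W$ is the region behind an exposed branch $(x,D)$. The targets are the interior vertices of $D$.
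\end{itemize}
We denote by $L_W$ the group of the elements that are trivial on $W$.
\end{definition}

\begin{proposition}\label{PROP guard}
The $L_W$-essential targets of a guard $W$ at $x$ lie in finitely many $G_x$-orbits.
\end{proposition}

\begin{proof}
Suppose that an element supported in $W$ is sharp at a vertex $\varphi$. By Proposition \ref{PROP splitting}, $L_W$ lies in a finitely generated subgroup of $G_\varphi$. So the $L_W$-essential vertices lie in finitely many $G_\varphi$-orbits. It remains to choose $\varphi$ so that the targets $y$ in any one $G_\varphi$-orbit give finitely many $G$-orbits of pairs $(x,y)$. For Type 0 we take $\varphi=x$.

For Types 1 and 2, any $\varphi$ will do. By Lemma \ref{LEM three paths}, it suffices to join $x$ to $\{\varphi,y\}$ by three paths when $\varphi\neq x$. For Type 1, two paths go to $y$ and one goes to $\varphi$. For Type 2, Menger's theorem gives two internally disjoint paths in $W$ from $x$ to $z$ and to $\varphi$. If $\varphi\neq z$, we prolong the first one to $y$. The third path goes from $x$ to $y$ outside $W$.

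Consider Type 3. If $(x,D)$ is an anchor, take its vertex $\varphi$. An element of $G_\varphi$ that maps a target to a target then fixes $x$.

Otherwise, apply Lemma \ref{LEM anchors} to an element $b$ that exposes $(x,D)$. If the lines from $x$ to the resulting anchors had a common vertex $z\neq x$, then $b$ would be trivial on $D_z$. Since such lines intersect in initial segments, two of them meet only in $x$. Let $w$ and $\chi$ be their other endpoints, and let $\varphi$ be the sharp vertex of the anchor at $w$.

Fix a target $y$. By a \emph{fork} we mean the image of $(x,D,\chi)$ under an element of $G_\varphi$ that maps some target to $y$. Such an element fixes $w$. We must bound the number $M$ of forks $(x_i,D_i,\chi_i)$ whose vertices $x_i$ lie in distinct $G_y$-orbits. The $x_i$ lie strictly between $w$ and $y$ on the line from $w$ to $y$, and we number them in this order. Each $(x_i,D_i)$ is exposed and has $y$ in its interior. Moreover, the lines from $x_i$ to $w$ and to $\chi_i$ meet only in $x_i$.

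Let $N$ be the number of orbits in Lemma \ref{LEM anchor pairs}, put $m=N+2$, and suppose that $M\geq m+2N+2$. For each $i>m$, that Lemma applies to $(\chi_i,x_m)$. So there are indices $m<i\leq j-2$ and an element $h$ that fixes $x_m$ and maps $\chi_j$ to $\chi_i$. It preserves $D_m$, and we replace it by $h|_{D_m}$. The vertex $x_{i+1}$ separates $x_m$ from $\chi_j$ but not from $\chi_i$, so $h$ moves it.

Apply Lemma \ref{LEM anchors} to $h$ and to the branch at $x_m$ that contains $w$. We find an anchor $(p,E)$ with $p$ on the line from $x_m$ to $x_{i+1}$, such that $x_1,\dots,x_{m-1}$ are interior to $E$ and $y$ is behind it. Lemma \ref{LEM anchor pairs} applies to the $N+1$ pairs $(p,x_k)$ with $k<m$. So some $h'$ fixes $p$ and maps one of these $x_k$ to another. Then $h'|_E$ does the same and fixes $y$, a contradiction.
\end{proof}

\subsection{Loaded Pieces}\label{SUB loaded}

Let $\beta$ be a piece with ends $x$ and $y$. We write $\gamma$ for the union of the other pieces with these ends, and $N_x$ for the union of the $\{x,y\}$-bridges whose only end is $x$. If $\gamma\neq\emptyset$ and the pair $\{x,y\}$ is not tight, then $\gamma$ is a single piece, and the lines of $\beta$ and of $\gamma$ both have vertices other than $x$ and $y$.

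\begin{definition}
An element $q$ that is trivial on $\beta$ \textbf{loads} the end $x$ if either
\begin{itemize}
\item $\gamma=\emptyset$ and $q|_{N_x}$ exposes the branch at $x$ that contains $\beta$, or
\item $\gamma\neq\emptyset$ and $q$ is nontrivial on $N_x\cup[x,z]$ for every $z\neq x$ on the line of $\gamma$.
\end{itemize}
\end{definition}

An end that is pinned by $q$ and $\emptyset$ is loaded, as one sees by taking $T=\{y,z\}$ or $T=\{y\}$.

A loaded end $x$ has a guard $W$ that is disjoint from $\beta$ and has all interior vertices of the line of $\beta$ as targets:
\begin{itemize}
\item If $\gamma=\emptyset$, then $W=N_x$ is of Type 3.
\item If $\gamma\neq\emptyset$ and $q$ is nontrivial on $N_x$, then $W=N_x$ is of Type 1.
\item Otherwise, if $x$ has a successor $z$ on the line of $\gamma$, then $W=[x,z]$ is of Type 2.
\item In the remaining case, the segments $[x,z]$ shrink to an address $\xi$, which is the only address of $x$ in $\gamma$. Then $\lambda_q(\xi)\neq0$ and $W=\gamma$ is of Type 0. We call $x$ a \textbf{germ end}.
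\end{itemize}

\begin{proposition}\label{PROP loaded}
The pieces whose two ends are essential and are loaded by a common element lie in finitely many $G$-orbits.
\end{proposition}

\begin{proof}
It suffices to count the orbits of the pairs of ends $(x,y)$. By Lemmas \ref{LEM essential} and \ref{LEM three paths}, we may fix $x$ and assume that the pair is not tight.

Suppose first that one end, say $x$, is not a germ end. There are finitely many possibilities for its guard $W$, because in Type 2 the pair $\{x,z\}$ is tight. So we may fix $W$, and $y$ is one of its targets. Fix also an expansion that is fine for the boundary of $W$, and suppose that $y$ is not in it. The birth cell $e$ of $y$ is then disjoint from $W$.

We claim that $q$ is not canonical on $e$. If $\gamma=\emptyset$, this is Remark \ref{RMK pinned}. If $\gamma\neq\emptyset$, then the paths from $y$ to $x$ in $\beta$ leave $e$ through one endpoint, and those in $\gamma$ through the other endpoint $z$. So $e$ contains $N_y\cup[z,y]$, where $q$ is nontrivial, and \eqref{EQ inner} proves the claim. As $q|_{\Omega\setminus W}\in L_W$, the vertex $y$ is $L_W$-essential, and Proposition \ref{PROP guard} applies.

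Suppose now that both ends are germ ends, so that $q$ is supported in $\gamma$. If $q$ fixes an interior vertex $z$ of the line of $\gamma$, then Corollary \ref{COR pairs} applies to $q|_{[x,z]}$ and $q|_{[z,y]}$.

Assume finally that $q$ fixes no such vertex. We may fix the address $\xi$ of $x$ in $\gamma$. Consider two instances $(\gamma_1,y_1,q_1)$ and $(\gamma_2,y_2,q_2)$ with $y_1\neq y_2$. Both $y_i$ lie on the line that joins the endpoints of a small cell around $\xi$ in the complement of this cell. So, up to exchanging the indices, $\gamma_1$ is the segment $[x,y_1]$ of $\gamma_2$. We show that Corollary \ref{COR pairs} applies to $(x,y_2)$, which leaves at most one exceptional $y$.

Let $J$ be the convex hull of the $\langle q_1,q_2\rangle$-orbit of $y_1$ in the line of $\gamma_2$. It has no least element, since $q_2$ would fix it. Let $\eta$ be the limit address at its lower end. Both $q_i$ fix $\eta$, and $\lambda_{q_1}(\eta)\neq0$. Hence some $c=q_2^mq_1^{-n}$ with $m>0$ is trivial near $\eta$, and so fixes a vertex $z\in J$. Choose $k\in\langle q_1,q_2\rangle$ with $kz\geq y_1$, and put $b=(kck^{-1})|_{[kz,y_2]}$. Since $c$ agrees with $q_2^m$ near $y_2$, the vertex $y_2$ is on the boundary of $\supp(b)$. The element $q_1$ is sharp at $x$ and its support is disjoint from that of $b$, as required.
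\end{proof}

\section{The Structure of Periodic Parts}\label{SEC periodic}

In this Section, $g\neq1$ is an element whose periodic part $P$ is not empty. We cut $P$ into bridges in a way that is canonical unless $g$ rotates a circle, and we show that finitely many bridges suffice for all $g$.

\subsection{Skeleta}

\begin{definition}
A finite $g$-invariant set $S$ of vertices of $P$ is \textbf{admissible} if it contains the boundary of $P$, each $S$-bridge in $P$ has at most two ends, and each power of $g$ that preserves such a bridge is trivial on it.
\end{definition}

The maximal cells in $P$ on which all powers of $g$ are canonical form a finite graph $\Gamma_g$, on which $g$ acts as an automorphism. Its vertices are essential, and they form an admissible set.

\begin{remark}\label{RMK forced}
Let $q$ be a power of $g$ and let $v$ be a vertex of $P$. If $q$ fixes $v$ and $v$ is a vertex of $\supp(q)$, or if $\{v,qv\}$ is a tight pair, then $v$ lies in every admissible set. Indeed, if $v$ is interior to a bridge of such a set, then $q$ is trivial on this bridge or maps it to a different one.
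\end{remark}

We use Tutte's decomposition \cite{Tutte,CE}: a $2$-connected graph is obtained in a unique way by gluing polygons, bonds and $3$-connected graphs along \emph{virtual edges} in a tree pattern, with no two polygons and no two bonds adjacent. These parts are the \textbf{nodes}, and a graph with just two parallel edges counts as a polygon. We subdivide the tree, so that virtual edges also count as nodes and every finite group of automorphisms preserves a node. Any two vertices of a node that is not a polygon are joined by three internally disjoint paths.

\begin{definition}
An admissible set is \textbf{circular} if $g$ has finite order $n$, the set is a single orbit of size $n$, its pieces form an $n$-gon that $g$ rotates, and the ends of these pieces do not form tight pairs. If such a set exists, we call $g$ a \textbf{rotation}.
\end{definition}

\begin{lemma}\label{LEM skeleton}
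A minimal admissible set is circular or is contained in every admissible set.
\end{lemma}

\begin{proof}
We first show that a nonempty intersection $S_0=S_1\cap S_2$ of admissible sets is admissible. Let $\beta$ be an $S_0$-bridge in $P$. If it has three ends, then some interior vertex is joined to them by three otherwise disjoint paths. This vertex must lie in both $S_1$ and $S_2$, a contradiction.

Suppose that a power $q$ of $g$ preserves $\beta$ and acts on it with prime order. By Remark \ref{RMK forced} and connectedness, $q$ acts freely on the interior of $\beta$. Lifting a cycle with nontrivial monodromy from the quotient, we get an interior cycle that $q$ rotates. Follow a path from an end of $\beta$ until it meets this cycle, at a vertex $v$. We now have three paths from $v$: this one, and the two paths along the cycle to the nearest points of the $q$-orbit of $v$. If $v$ were interior to an $S_i$-bridge, they would leave it through three distinct ends. So $v\in S_0$, again a contradiction.

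Now let $S$ be minimal and not contained in some admissible set. The two sets are then disjoint. So $P$ has empty boundary, $g$ has finite order, and no vertex is as in Remark \ref{RMK forced}. In particular, $\langle g\rangle$ acts freely on the vertices.

Consider the graph with vertex set $S$ whose edges are the $S$-bridges with two ends. Then $g$ preserves one of its blocks, which is not a single edge, and a node of this block. As no pair $\{v,gv\}$ is tight, this node is a polygon and $g$ flips none of its virtual edges. It flips no other edge by admissibility, so it rotates the polygon. The orbit of a vertex of the polygon is then circular, and it equals $S$ by minimality.
\end{proof}

Thus, if $g$ is not a rotation, it has a least admissible set, which we call its \textbf{skeleton}. If $g$ is a rotation, all minimal admissible sets are circular. We can distinguish the two cases, and find the skeleton, by inspecting the sets of vertices of $\Gamma_g$.

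\subsection{The Bridges of Skeleta}

\begin{theorem}\label{THM bridges}
As $g$ ranges over the nontrivial elements that are not rotations, the bridges into which the skeleton of $g$ cuts its periodic part lie in finitely many $G$-orbits.
\end{theorem}

\begin{proof}
The skeleton $S$ of $g$ consists of essential vertices. So it suffices to consider a bridge $\beta$ with two ends $x,y$ that do not form a tight pair. Let $q$ generate the stabilizer of $\beta$ in $\langle g\rangle$. It is trivial on $\beta$.

\emph{Step 1: an auxiliary graph.}
If $q\neq1$, let $S_q$ be the set of vertices that are pinned by $q$ and $\emptyset$. It is $g$-invariant, it contains the boundary of $\Fix(q)$, and it is contained in $S$. Let $\beta^+\subseteq\Fix(q)$ be the $S_q$-bridge containing $\beta$, and call its ends \emph{terminals}. There are at most two of them, since a vertex joined by disjoint paths to three pinned vertices is pinned. If $q=1$, put $\beta^+=\Omega$, with no terminals.

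Let $Z$ be the stabilizer of $\beta^+$ in $\langle g\rangle$ modulo $\langle q\rangle$. This finite cyclic group acts freely on the orbit of $\beta$. Let $\Delta$ be the graph whose vertices are those of $S$ in $\beta^+$ and whose edges are the $S$-bridges in $\beta^+$ with two ends. If there are two terminals, we add an \emph{extra edge} between them. The minimality of $S$ gives:
\begin{itemize}
\item[$(*)$] A union of $S$-bridges in $\beta^+$ that is itself a bridge with at most two ends, has no terminal in its interior and has pairwise disjoint $Z$-translates, is a single $S$-bridge.
\end{itemize}
If $Z$ is trivial, then $\beta=\beta^+$ and Proposition \ref{PROP loaded} applies. So we assume that $Z\neq1$.

\emph{Step 2: three disjoint paths.}
Suppose that $\sigma\subseteq\beta^+$ is a piece whose ends $u,u'\in S$ are joined by three internally disjoint paths in $\Delta$, and whose line has an interior vertex $w$. Let $\gamma$ be the union of the other pieces with these ends. At most one of the paths uses $\sigma$ and at most one uses the extra edge, so $\gamma\neq\emptyset$.

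We claim that $q$ loads both ends of $\sigma$ if the line of $\gamma$ has an interior vertex. Otherwise, say, $q$ is trivial on $\sigma\cup N_u\cup[u,z]$ for such a vertex $z$. No terminal is interior to this bridge. So $\{w,z\}$ separates $u$ from $u'$, even in the presence of the extra edge, a contradiction.

In particular, Proposition \ref{PROP loaded} applies to $\beta$ if $x$ and $y$ are joined by three internally disjoint paths in $\Delta$. We assume from now on that they are not.

\emph{Step 3: $\beta$ is half of a reflected polygon.}
Root the tree of blocks and vertices of $\Delta$ at the block of the extra edge, or at the only terminal, or else at any $Z$-invariant block or vertex. Let $B$ be the block containing $\beta$. If its stabilizer $Z_B$ were trivial, then $B$ and everything beyond it would violate $(*)$. So $Z_B\neq1$, and $B$ is not a single edge.

Choose a $Z_B$-invariant node $\nu_0$ of $B$. We require it to contain the extra edge, or the vertex through which $B$ is reached from the root, if $B$ has either. The node $\nu$ containing $\beta$ is a polygon, by Step 2, and $Z_\nu$ acts faithfully on it. If $Z_\nu$ were trivial, then $\nu\neq\nu_0$, and the part of $\beta^+$ that lies beyond the virtual edge of $\nu$ facing $\nu_0$ would violate $(*)$. If $Z_\nu$ rotated $\nu$, then $\nu=\nu_0$, the block $B$ would be the root and there would be no terminals, so $g$ would be a rotation.

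Hence $Z_\nu$ is generated by a reflection $r$. Its axis meets $\nu$ in two \emph{sites}, each of which is a fixed vertex or the pair of endpoints of a flipped virtual or extra edge. By $(*)$, each half of $\nu$ between the sites is a single bridge. So one site $s$ contains $x$ and the other contains $y$. We choose the notation so that $s$ is the site leading to the terminals, if there are any.

We note the following fact:
\begin{itemize}
\item[$(**)$] $r$ is not canonical on any cell $e$ such that $y$ is inner to $e$ and no vertex of $s$ is.
\end{itemize}
If $ry=y$, this follows from \eqref{EQ inner}. Otherwise $re$ would be disjoint from $e$, because $r$ has finite order on $\beta^+$. But there are two paths from $y$ to $ry$ and one from $y$ to $x$ that are internally disjoint, and they cannot all leave $e$.

\emph{Step 4: counting reflections.}
Suppose that $q=1$ or that $s$ is a vertex. Then $s$ is a vertex or a tight pair, and it lies in one of finitely many orbits, so we may fix it. Either $r$ or its restriction to the $\{x\}$-bridge containing $\beta$ has finite order in $G$ and is sharp at $s$. By Proposition \ref{PROP splitting}, we may conjugate it into $H_s$. By $(**)$ and Lemma \ref{LEM essential}, $y$ then lies in finitely many $H_s$-orbits, as desired.

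Suppose finally that $q\neq1$ and $s=\{x,x'\}$. Let $\sigma$ be the piece with ends $x,x'$ that contains $\beta$. We claim that $q$ loads both of its ends. This is clear if $s$ comes from the extra edge. Otherwise it follows from Step 2, unless the line of $\gamma$ has no interior vertex. In that case, if $x$ were not loaded, then $q$ would be trivial on $\sigma\cup\gamma\cup N_x$, and also on $N_{x'}=rN_x$, so that $q=1$.

By Proposition \ref{PROP loaded}, we may therefore fix $\sigma$. Fix also a guard $W$ at $x$ as in Subsection \ref{SUB loaded}, and an automorphism $r_0$ of $\sigma$ that swaps its ends. On $\sigma$ we have $r=r_0l$, where $l\in L_W\cap G_x$ is supported in $\sigma$. By $(**)$, either $y$ is $L_W$-essential, or one of $y$ and $ly$ lies in a fixed finite set. As $y$ is a target of $W$, Proposition \ref{PROP guard} concludes the proof.
\end{proof}

\subsection{Rotations}

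Let $g$ be a rotation of order $n$, and let $x_0,\dots,x_{n-1}$ be a circular set, listed in cyclic order. The union $C$ of the lines of its pieces is a cyclically ordered set, the \textbf{circle} of $g$. It consists of the vertices that lie on all cycles through $x_0$ and $x_1$, and any two non-consecutive vertices of $C$ determine it in the same way.

The quotient $Q$ of an invariant expansion by $\langle g\rangle$ is a colored graph. Going around the image of $C$ defines a homomorphism $c\colon H_1(Q)\to\mathbb Z$, with values in $\{0,\pm1\}$ on cycles. The pair $(Q,c)$ is determined by any \textbf{fundamental arc}, by which we mean the segment between two cyclically consecutive points of a $g$-orbit in $C$, together with the bridges hanging from its first point.

\begin{theorem}\label{THM rotations}
The pairs $(Q,c)$ given by the rotations in $G$ fall into finitely many classes up to expansion and isomorphism.
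\end{theorem}

\begin{proof}
\emph{Step 1: the group of a circle.}
Define the birth cell of $C$ as the smallest cell that contains all of $C$, if there is one. Only finitely many circles have a given birth cell, or have none. Indeed, consider the finitely many edges created by expanding that cell, or those of $X_0$. Either $C$ consists of endpoints of these edges, or one of them has an inner vertex in $C$. In the second case, $C$ is the union of the lines of two pieces whose ends are the endpoints of this edge.

The birth cell of $C$ is essential, as $g$ acts nontrivially on $C$. So by Lemma \ref{LEM essential} we may fix $C$.

In the Schreier graph of the orbit of $C$, delete the finitely many circles that have no birth cell, or a birth cell on which some generator or its inverse is not canonical. Finitely many components remain, and a closed walk in one of them acts trivially on the circle where it is based. Hence, for a suitable spanning tree, all but finitely many Schreier generators of $G_C$ act trivially on $C$. So the group $K$ of the orientation-preserving permutations of $C$ induced by $G_C$ is finitely generated.

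\emph{Step 2: three sufficient conditions.}
The conclusion holds for the rotations of $C$ in each of the following cases.
\begin{enumerate}
\item[(a)] $K$ has a finite orbit in $C$.
\item[(b)] $K$ is virtually abelian or virtually free.
\item[(c)] Some segment $I=[u,v]$ of $C$ supports an element $a$ that is sharp at $u$ and $v$, and $I$ has arbitrarily many pairwise disjoint $K$-translates.
\end{enumerate}
In case (a), choose a fundamental arc with endpoints in the finite orbit. In case (b), $K$ has finitely many conjugacy classes of elements of finite order.

In case (c), among $n+1$ disjoint translates of $I$ there is one that misses $\{x_0,\dots,x_{n-1}\}$. We may assume that it is $I$. Its images under $\langle g\rangle$ are then disjoint, and we let $g^jI$ be the one that follows $I$. By Corollary \ref{COR pairs}, applied to $a$ and $g^jag^{-j}$, the pair $(v,g^ju)$ lies in one of finitely many orbits. So the fundamental arc from $u$ to $g^ju$ has finitely many possible isomorphism types.

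\emph{Step 3: one of the conditions holds.}
Enlarge $C$ to a topological circle $\widehat C$, by inserting an interval between any two consecutive vertices and a point at each Dedekind cut that is not adjacent to a vertex. Then $K$ acts on $\widehat C$, affinely on the intervals. Each added point has a limit address, and the cells around this address give its neighborhoods. If $k\in K\setminus\{1\}$ is trivial near such a point, then Lemma \ref{LEM bump} provides a segment $I$ that supports an element as in (c) and has no $k$-fixed vertex of $C$ in its interior. We call $I$ a \emph{bump} of $k$.

Suppose that a subgroup $K_0$ of finite index fixes a point of $\widehat C$, and that (a) fails. Then each fixed point of $K_0$ is a Dedekind cut at whose address $\lambda$ is nontrivial on $K_0$, since otherwise the finitely many generators of $K_0$ would fix the nearby vertices. So these points are isolated, and there are finitely many of them, say $m$. Consider the resulting homomorphism $K_0\to\mathbb Z^m$. If it is injective, then (b) holds. Otherwise, a nontrivial element of its kernel has a bump that is compactly contained in an invariant interval without global fixed points. Then (c) holds.

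Suppose that $K$ has no finite orbit in $\widehat C$. We use the description of such actions in \cite[Sections 5.1 and 5.2]{Ghys}. There is a unique minimal set, which is perfect, and collapsing its complementary intervals gives a minimal action on a circle. Either this action is conjugate to an action by rotations, or it commutes with a homeomorphism $\theta$ of finite order such that each closed arc that misses some $\theta$-orbit has arbitrarily short translates.

The minimal set is uncountable. So it contains a point $\omega$, outside the closure of each complementary interval, whose address is not eventually periodic.

Suppose that $\omega$ has trivial stabilizer. The orbit of its address is then a Cayley graph of $K$. Form a tree of bounded degree from all the tails of the addresses in this orbit, joining each tail to the one obtained by deleting its first letter. The generators move addresses a bounded distance in this tree. So the Cayley graph has finite tree-width, and $K$ is virtually free by \cite{KL}.

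Otherwise, some $k\neq1$ fixes $\omega$, and so it is trivial near $\omega$. Let $I$ be a bump of $k$. If $I$ collapses to a point, then (c) holds because this point has infinite orbit. If not, then $k$ acts nontrivially on the collapsed circle, so we are in the second alternative above. Since $k$ is trivial near the $\theta$-orbit of $\omega$, the image of $I$ misses this orbit. Thus it has arbitrarily short translates, and (c) follows by minimality.
\end{proof}

\section{Solving the Conjugacy Problem}\label{SEC algorithm}

We now compare two elements $g$ and $g'$, with periodic parts $P,P'$ and active parts $A,A'$. An isomorphism $u$ of regions is \textbf{equivariant} if $ug=g'u$.

\subsection{Comparing Active Parts}

The next Proposition does not use the finiteness hypotheses. It corresponds to comparing the components of closed strand diagrams that contain splits and merges \cite{BM,Tar}.

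\begin{proposition}\label{PROP active}
One can compute the set of bijections between the boundaries of $A$ and $A'$ that are induced by equivariant isomorphisms $A\to A'$.
\end{proposition}

\begin{proof}
Take $f=g^N$ and $f'=g'^N$ as in Proposition \ref{PROP dynamics}. Around each fixed address $\xi$ in $A$ or $A'$, choose a cell $U_\xi$ that $f^{\pm1}$ or $f'^{\pm1}$ maps canonically into itself.

Following \cite{Centralizers}, we \emph{link} a repelling and an attracting address of $f$ when some orbit goes from the first to the second. The links, each with a sample orbit, can be computed, because a computable power of $f$ maps the complement in $A$ of the repelling cells into the attracting cells. Links and the action of $g$ partition the fixed addresses into classes. The addresses whose forward limit lies in a given class form a $g$-invariant region.

Replacing $N$ by a multiple, we may assume that $f$ fixes the boundary vertices of these regions. We can then precompose an equivariant isomorphism $u$ with powers of the restrictions of $f$, without changing it on the boundary of $A$. So we may assume that $0\leq\lambda_u(\xi)<\lambda_f(\xi)$ for one chosen attracting address $\xi$ in each class. The germ of $u$ at $\xi$ is determined by $u\xi$ and $\lambda_u(\xi)$, so there are finitely many possibilities for these germs.

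We show that $u$ can be computed from them. If the germ at a fixed address $\xi$ is known, take a cell $U$ with $\xi\in U\subseteq U_\xi$ that the corresponding canonical map sends into $U_{u\xi}$. By equivariance, $u$ agrees with this map on $U$. So we can compute $u$ on every cell that some power of $f$ moves into $U$.

If $\eta$ is linked to $\xi$, then we know $u$ and $\lambda_u$ along the sample orbit. Its image converges to $u\eta$. As $\lambda_f(\eta)=\lambda_{f'}(u\eta)$, the function $\lambda_u$ is constant along the orbit once the orbit has entered $U_\eta$ and its image has entered $U_{u\eta}$. This gives the germ at $\eta$, and equivariance gives the germ at $g\xi$.

We thus obtain all the germs, and then all of $u$. It only remains to test finitely many candidates.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of the Main Theorem]
The algorithm uses the following finite data, which depend on $G$ but not on the input:
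\begin{itemize}
\item one model for each isomorphism class of the bridges in Theorem \ref{THM bridges}, taken with each ordering of their ends;
\item one model for each class of pairs $(Q,c)$ in Theorem \ref{THM rotations}, for both orientations of the circle;
\item one representative of each conjugacy class of rotations of order $2$.
\end{itemize}
The last list is finite by Theorem \ref{THM rotations} and step (1) below. An object that is known to match exactly one entry of a list can be identified by enumerating expansions and isomorphisms until a match appears.

We may assume that $g,g'\neq1$. We compute their periodic and active parts, and we decide whether they are rotations. If exactly one of them is, they are not conjugate.

\smallskip
(1) Suppose that both are rotations. We may assume that they have the same order $n$. The covering of $Q$ that defines $g$ has monodromy $\rho c$ modulo $n$, where $g^\rho x_0=x_1$. So $g$ and $g'$ are conjugate if and only if some isomorphism between expansions of $Q$ and $Q'$ identifies $\rho c$ with $\rho'c'$ modulo $n$.

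For $n=2$ we use the third list. For $n\geq3$, recall that $\rho$ and $\rho'$ are units and that $c$ and $c'$ take values in $\{0,\pm1\}$ on cycles. Hence such an isomorphism identifies $c$ with $\varepsilon c'$, where $\varepsilon=\pm1$ and $\rho\equiv\varepsilon\rho'$. Thus $g$ and $g'$ are conjugate if and only if, for some orientations, they have the same model and the same $\rho$.

\smallskip
(2) Suppose that neither is a rotation. Then $g$ and $g'$ are conjugate if and only if some bijection between the boundaries of $A$ and $A'$ is induced both by an equivariant isomorphism $A\to A'$ and by an equivariant isomorphism $P\to P'$. The bijections of the first kind are listed by Proposition \ref{PROP active}.

To list those of the second kind, compute the skeleta of $g$ and $g'$, and identify the model of each of their bridges in $P$ and $P'$. (If $P$ or $P'$ is empty, we only check that both are.) An equivariant isomorphism $P\to P'$ that respects boundaries induces equivariant bijections between the skeleta and between the sets of bridges, which preserve ends and models.

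Conversely, suppose that such bijections are given. Choose an isomorphism on one bridge in each $\langle g\rangle$-orbit and extend it equivariantly. This is well defined because the stabilizer of a bridge acts trivially on it. There are finitely many bijections to examine, so conjugacy is decidable.

\smallskip
When $g$ and $g'$ are conjugate, a conjugator is found by enumerating $G$.
\end{proof}

\subsection{Scope of the Method}

The proof gives an algorithm for each group, but it does not show how to compute the lists of models from the replacement system. We do not know whether they can be computed from a finite presentation.

Connectedness and finite branching ensure that a finite set of vertices cuts the fractal into finitely many stable bridges. This is what allowed us to restrict rearrangements at their fixed vertices. In a general system, a rearrangement may transfer small components from one side of such a vertex to the other, as in the Houghton groups. Proposition \ref{PROP splitting} still holds for groups of type $FP_2$, but the commuting elements to which we applied it need not exist. We leave open whether every finitely presented rearrangement group of such a system has solvable conjugacy problem.

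\begin{thebibliography}{BBG+13}

\bibitem[Bau61]{Baumslag} G. Baumslag, ``Wreath products and finitely presented groups'', \emph{Math. Z.} 75 (1961), 22--28.

\bibitem[BF19]{BF} J. Belk and B. Forrest, ``Rearrangement groups of fractals'', \emph{Trans. Amer. Math. Soc.} 372 (2019), 4509--4552.

\bibitem[BM14]{BM} J. Belk and F. Matucci, ``Conjugacy and dynamics in Thompson's groups'', \emph{Geom. Dedicata} 169 (2014), 239--261.

\bibitem[BS78]{BS} R. Bieri and R. Strebel, ``Almost finitely presented soluble groups'', \emph{Comment. Math. Helv.} 53 (1978), 258--278.

\bibitem[BBG+13]{Centralizers} C. Bleak, H. Bowman, A. Gordon Lynch, G. Graham, J. Hughes, F. Matucci and E. Sapir, ``Centralizers in the R. Thompson group $V_n$'', \emph{Groups Geom. Dyn.} 7 (2013), 821--865.

\bibitem[Bri04]{Brin} M. G. Brin, ``Higher dimensional Thompson groups'', \emph{Geom. Dedicata} 108 (2004), 163--192.

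\bibitem[Cor06]{Cornulier} Y. de Cornulier, ``Finitely presented wreath products and double coset decompositions'', \emph{Geom. Dedicata} 122 (2006), 89--108.

\bibitem[CE80]{CE} W. H. Cunningham and J. Edmonds, ``A combinatorial decomposition theory'', \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem[Ghy01]{Ghys} \'E. Ghys, ``Groups acting on the circle'', \emph{Enseign. Math.} 47 (2001), 329--407.

\bibitem[Gol26]{Golan} G. Golan, ``Finiteness properties of closed subgroups of Thompson's group $F$'', arXiv:2609.14702.

\bibitem[GoS21]{GolanSapir} G. Golan-Polak and M. Sapir, ``On closed subgroups of the R. Thompson group $F$'', arXiv:2105.00531.

\bibitem[GuS97]{GubaSapir} V. Guba and M. Sapir, ``Diagram groups'', \emph{Mem. Amer. Math. Soc.} 130 (1997), no. 620.

\bibitem[KL05]{KL} D. Kuske and M. Lohrey, ``Logical aspects of Cayley-graphs: the group case'', \emph{Ann. Pure Appl. Logic} 131 (2005), 263--286.

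\bibitem[Sal26]{Salo} V. Salo, ``Conjugacy problems in higher-dimensional Thompson groups'', arXiv:2610.11124.

\bibitem[Sco84]{Scott} E. A. Scott, ``A finitely presented simple group with unsolvable conjugacy problem'', \emph{J. Algebra} 90 (1984), 333--353.

\bibitem[Tar23]{Tar} M. Tarocchi, ``Conjugacy in rearrangement groups of fractals'', arXiv:2309.16613.

\bibitem[Tar24]{Thesis} M. Tarocchi, ``Rearrangement groups of fractals: structure and conjugacy'', PhD thesis, arXiv:2412.02339.

\bibitem[Tar]{TarShift} M. Tarocchi, ``Topological full groups of irreducible edge shifts have solvable conjugacy problem'', preprint.

\bibitem[Tar26]{TarSym} M. Tarocchi, ``Conjugacy and period in symmetric diagram groups'', arXiv:2610.05255.

\bibitem[Tut66]{Tutte} W. T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
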